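\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[hang]{\scshape\filcenter\large}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\bfseries\normalsize}{}{0ex}{}[.\hspace{1ex}]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}{\noindent{\em Proof\ }: }{\mbox{ }\hfill$\Box$\par\vspace{2mm}}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qsi}{\mathcal{Q}_{\mathsf{si}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Modl}{\mathsf{Mod}_{\mathsf{lpg}}}
\newcommand{\Map}{\mathsf{Map}}
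\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Catcc}{\mathsf{Cat}_{\mathsf{cc}}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Cocont}{\mathsf{Cocont}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\dist}{\nrightarrow}
\newcommand{\down}{{\downarrow}}

\title{On locally principally generated quantaloid-modules:\\ a proof by matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Heymans and Stubbe proved that the 2-category $\Ord(\Q)$ of ordered sheaves on a small quantaloid $\Q$ is biequivalent to that of locally principally generated $\Q$-modules and left adjoint morphisms. We give a short proof from the definitions, with no use of weighted colimits, cocomplete $\Q$-categories or total algebraicity. The identity of such a module is a supremum $\bigvee pp^*$ indexed by left adjoints $p$. Inserting it into composites turns module morphisms into matrices, and Cauchy completeness then comes down to the fact that left adjoints compose. As an application we include the description of ordered sheaves on a locale by skew local homeomorphisms.
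\end{abstract}

\section{Introduction}

\subsection*{Ordered sheaves and modules}
An ordered set can be recovered, up to equivalence, from its lattice of downsets, and the lattices that arise in this way are those generated by their completely join-prime elements. Heymans and Stubbe [2009a] extended this fact to an arbitrary small quantaloid $\Q$. Ordered sets become the {\em ordered sheaves} of [Stubbe, 2005b], complete lattices become $\Q$-modules, and the downset construction becomes a presheaf construction $F\colon\Ord(\Q)\to\Mod(\Q)$. Their main result, Theorem 5.9 of that paper, is that $F$ induces a biequivalence
$$\Ord(\Q)\simeq\Map(\Modl(\Q))$$
with the locally ordered category of {\em locally principally generated} modules and left adjoint morphisms.

The original proof passes through the split-idempotent completion $\Qsi$ and composes three biequivalences:
$$\Catcc(\Qsi)\simeq\Map(\Cocont_{\mathsf{ta}}(\Qsi))\simeq\Map(\Mod_{\mathsf{pg}}(\Qsi))\simeq\Map(\Modl(\Q)).$$
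The first rests on the theory of totally algebraic cocomplete categories [Stubbe, 2007a], the second on the comparison of cocomplete categories with modules [Stubbe, 2006], and the third on the equivalence $\Mod(\Qsi)\simeq\Mod(\Q)$. The generation condition has to be translated across the last two.

\subsection*{Covers and matrices}
We shall do without both intermediate categories and all three of these ingredients. A module $M$ is locally principally generated when it has a {\em cover}: a family of left adjoints $p_a$, from fixpoint modules to $M$, such that $\bigvee_a p_ap_a^*=1_M$. The composites $p_a^*p_b$ are then the hom-arrows of a $\Qsi$-category, which we call the {\em Gram category} of the cover. The theorem follows from three observations.
\begin{enumerate}
\item Morphisms between covered modules are the same as distributors between the Gram categories.
\item Every $\Qsi$-category is a Gram category.
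\item The Gram category of the cover by {\em all} left adjoints is Cauchy complete.
\end{enumerate}
The first two are direct calculations, and the third follows from them in a few lines. No result from the literature is assumed in the proof.

\subsection*{Related work}
The equation $\bigvee pp^*=1$ is due to Heymans and Stubbe [2009a, Proposition 5.5], who derive it after their translation between $\Q$ and $\Qsi$; here it is the starting point. The calculation with matrices is that of the dual basis lemma for projective modules on a ring. Its closest precedent is the equivalence between Hilbert modules with a Hilbert basis and projection matrices: see [Resende and Rodrigues, 2010] for locales, and [Resende, 2012] and [Heymans and Stubbe, 2009b, Example 3.7] for involutive quantales. Our first two observations adapt that argument. Right adjoints replace the inner product, so that no involution or symmetry is required.

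In abstract terms, a cover presents a module as the collage of its Gram category. The first observation is thus a locally ordered instance of the theory of [Street, 1981; Carboni, Kasangian and Walters, 1987; Stubbe, 2005a; Garner and Shulman, 2016]. For a monoidal base, the recognition of presheaf categories by their small-projective objects is in [Kelly, 1982, Section 5.5], and Reutter and Zetto [2026] relate Cauchy complete categories to atomically generated modules in the $\infty$-categorical setting. These approaches develop colimits or universal properties first, which we avoid. What we claim is only the resulting direct proof, which we have not met elsewhere.\footnote{We have not consulted the thesis [Heymans, 2010], which deals with related questions.}

\subsection*{Overview of contents}
Section \ref{B} fixes the definitions. In Section \ref{C} we restate local principal generation in terms of covers, and in Section \ref{D} we prove the three observations and the theorem. Section \ref{E} deals with the case of a locale.

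\section{Preliminaries}\label{B}

\subsection*{Quantaloids}
A {\em quantaloid} is a category whose hom-sets are complete lattices and whose composition, written as juxtaposition, preserves suprema in each variable. An arrow $p$ is a {\em left adjoint}, or {\em map}, if there is an arrow $p^*$ (necessarily unique) with $1\leq p^*p$ and $pp^*\leq 1$. Maps compose, with $(qp)^*=p^*q^*$, so the maps of a quantaloid $\mathcal K$ form a locally ordered category $\Map(\mathcal K)$. A 2-functor between locally ordered categories is a {\em biequivalence} if it is an equivalence on each ordered hom-set and reaches every object up to equivalence.

Throughout, $\Q$ is a small quantaloid. The objects of the small quantaloid $\Qsi$ are the idempotents of $\Q$. Its arrows $e\to e'$ are the arrows $g$ of $\Q$ with $e'g=g=ge$, composed and ordered as in $\Q$; the identity on $e$ is $e$.

\subsection*{Modules}
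A {\em $\Q$-module} $M$ consists of complete lattices $M(X)$, one for each object $X$ of $\Q$, with an associative and unital action that preserves suprema in each variable. We write $m\cdot g\in M(X)$ for the action of $g\colon X\to A$ on $m\in M(A)$. A morphism of modules is a family of functions preserving suprema and the action. With pointwise suprema of morphisms, modules form a quantaloid $\Mod(\Q)$.

An idempotent $e\colon A\to A$ has a {\em fixpoint module} $R_e$, given by
$$R_e(X)=\{g\colon X\to A\mid eg=g\}$$
with composition as action. Any morphism $p\colon R_e\to M$ satisfies $p(g)=p(eg)=p(e)\cdot g$. Hence the morphisms $R_e\to M$ are exactly the
$$p_m\colon g\mapsto m\cdot g,\qquad\mbox{for $m\in M(A)$ with $m\cdot e=m$,}$$
and $m=p_m(e)$. (This is the Yoneda Lemma.) In particular, the morphisms $R_e\to R_{e'}$ correspond bijectively to the arrows $e\to e'$ of $\Qsi$, acting by composition on the left. The correspondence preserves composition, identities and suprema, and {\em we shall use it as an identification}.

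\subsection*{Enriched categories and ordered sheaves}
A {\em $\Qsi$-category} $\bbA$ is a set of objects $a$, each with a {\em type} $ta$ which is an object of $\Qsi$, together with arrows $\bbA(a,a')\colon ta'\to ta$ of $\Qsi$ such that
$$1_{ta}\leq\bbA(a,a)\qquad\mbox{and}\qquad\bbA(a,a')\,\bbA(a',a'')\leq\bbA(a,a'').$$
A {\em functor} $f\colon\bbA\to\bbB$ is a type-preserving function with $\bbA(a,a')\leq\bbB(fa,fa')$. We put $f\leq g$ when $1_{ta}\leq\bbB(fa,ga)$ for all $a$. This defines the locally ordered category $\Cat(\Qsi)$.

Matrices of arrows are multiplied by the rule $(\Psi\otimes\Phi)(c,a)=\bigvee_b\Psi(c,b)\Phi(b,a)$, and the axioms above give $\bbA\otimes\bbA=\bbA$. A {\em distributor} $\Phi\colon\bbA\dist\bbB$ is a matrix of arrows $\Phi(b,a)\colon ta\to tb$ of $\Qsi$ with
$$\bbB\otimes\Phi=\Phi=\Phi\otimes\bbA.$$
(It is enough to ask for $\bbB\otimes\Phi\leq\Phi$ and $\Phi\otimes\bbA\leq\Phi$, the reverse inequalities being automatic.) Ordered entrywise, distributors form a quantaloid $\Dist(\Qsi)$, in which the identity on $\bbA$ is the matrix $\bbA$. We include the proof of the following standard fact.

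\begin{lemma}\label{graph}
Sending $f\colon\bbA\to\bbB$ to the distributor $\bbB(-,f-)$ defines a 2-functor $\Cat(\Qsi)\to\Map(\Dist(\Qsi))$ that reflects the local order.
\end{lemma}
\begin{proof}
For any distributor $\Psi$ with domain $\bbB$, the equation $\Psi\otimes\bbB=\Psi$ gives $\Psi\otimes\bbB(-,f-)=\Psi(-,f-)$. Taking $\Psi=\bbC(-,g-)$ shows functoriality. Taking $\Psi=\bbB(f-,-)$ gives $\Psi\otimes\bbB(-,f-)\geq\bbA$, while $\bbB(-,f-)\otimes\Psi\leq\bbB$ by transitivity; so $\bbB(-,f-)$ is a map. If $f\leq g$, then $\bbB(b,fa)\leq\bbB(b,fa)\bbB(fa,ga)\leq\bbB(b,ga)$. Conversely, $\bbB(-,f-)\leq\bbB(-,g-)$ gives $1_{ta}\leq\bbB(fa,fa)\leq\bbB(fa,ga)$.
\end{proof}

\begin{definition}[Stubbe, 2005b]
A $\Qsi$-category $\bbB$ is {\em Cauchy complete} if every left adjoint distributor $\bbA\dist\bbB$, for every $\bbA$, equals $\bbB(-,f-)$ for some functor $f\colon\bbA\to\bbB$. Such categories are the {\em ordered sheaves on $\Q$}. They form the full sub-2-category $\Ord(\Q)=\Catcc(\Qsi)$ of $\Cat(\Qsi)$.
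\end{definition}

\section{Locally principally generated modules}\label{C}

For elements $m\in M(A)$ and $x\in M(X)$ of a module, put $[m,x]=\bigvee\{g\colon X\to A\mid m\cdot g\leq x\}$.

\begin{definition}[Heymans and Stubbe, 2009a]\label{lpg}
An element $m\in M(A)$ is {\em locally principal} if, for some idempotent $e\colon A\to A$ with $m\cdot e=m$, the morphism $p_m\colon R_e\to M$ is a map in $\Mod(\Q)$. The module $M$ is {\em locally principally generated} if each of its elements $x$ satisfies\footnote{Definition 5.3 of that paper writes this as $\tau_x=\bigvee\tau_m[\tau_m,\tau_x]$, where $\tau_m\colon\Q(-,A)\to M$ represents $m$ and the brackets denote a lifting. That lifting is represented by $[m,x]$, so the two equations agree by the Yoneda Lemma.}
$$x=\bigvee\{m\cdot[m,x]\mid m\mbox{ is locally principal}\}.$$
These modules form the full subquantaloid $\Modl(\Q)$ of $\Mod(\Q)$.
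\end{definition}

\begin{definition}
A {\em cover} of a module $M$ is a set-indexed family of idempotents $ta$ and maps $p_a\colon R_{ta}\to M$ such that
\begin{equation}\label{cover}
\bigvee_a p_ap_a^*=1_M.
\end{equation}
Its {\em Gram category} $\bbA$ has the indices $a$ as objects, $ta$ as the type of $a$, and hom-arrows $\bbA(a,a')=p_a^*p_{a'}$.
\end{definition}

The two axioms for a $\Qsi$-category follow from $1\leq p_a^*p_a$ and $p_{a'}p_{a'}^*\leq 1$ respectively. Since $\Q$ is small, the pairs $(e,p)$ consisting of an idempotent $e$ and a map $p\colon R_e\to M$ form a set. We call it the {\em full family} of $M$.

\begin{lemma}\label{covers}
A module is locally principally generated if and only if its full family is a cover, if and only if it has a cover.
\end{lemma}
\begin{proof}
Let $p=p_m\colon R_e\to M$ be a map. By adjunction, $pp^*(x)$ is the greatest element below $x$ in the image of $p$. By construction, $m\cdot[m,x]$ is the greatest element below $x$ of the form $m\cdot g$. These are the same elements, because $m\cdot g=m\cdot(eg)=p(eg)$. So $pp^*(x)=m\cdot[m,x]$, which proves the first equivalence. The second holds because $pp^*\leq 1_M$ for every map $p$.
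\end{proof}

\section{Modules and matrices}\label{D}

We begin by describing morphisms in the coordinates that covers provide.

\begin{proposition}\label{matrix}
Let $(p_a)$ and $(q_b)$ be covers of $M$ and $N$, with Gram categories $\bbA$ and $\bbB$. The formulas
$$\mat(\alpha)(b,a)=q_b^*\,\alpha\,p_a\qquad\mbox{and}\qquad\lin(\Phi)=\bigvee_{a,b}q_b\,\Phi(b,a)\,p_a^*$$
define mutually inverse order isomorphisms between $\Mod(\Q)(M,N)$ and $\Dist(\Qsi)(\bbA,\bbB)$. They preserve identities and composition. In particular, $\alpha$ is a map (or is invertible) if and only if $\mat(\alpha)$ is.
\end{proposition}
\begin{proof}
We have $\mat(1_M)=\bbA$ by definition. If $\beta\colon N\to L$ and $(r_c)$ covers $L$, then by \eqref{cover}
$$\mat(\beta\alpha)(c,a)=r_c^*\,\beta\,\Big(\bigvee_b q_bq_b^*\Big)\,\alpha\,p_a=\big(\mat(\beta)\otimes\mat(\alpha)\big)(c,a).$$
Applied to $1_N\alpha=\alpha=\alpha 1_M$, this shows that $\mat(\alpha)$ is a distributor. Both $\mat$ and $\lin$ preserve order, and
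$$\lin(\mat(\alpha))=\Big(\bigvee_b q_bq_b^*\Big)\,\alpha\,\Big(\bigvee_a p_ap_a^*\Big)=\alpha,\qquad\mat(\lin(\Phi))=\bbB\otimes\Phi\otimes\bbA=\Phi.$$
The last assertion follows, since maps and inverses are defined in terms of order, composition and identities.
\end{proof}

Next, let $\bbA$ be any $\Qsi$-category, and write $|a|$ for the object of $\Q$ on which $ta$ is an idempotent. Let $F\bbA(X)$ be the set of columns $\phi=(\phi(a)\colon X\to|a|)_a$ of arrows of $\Q$ such that $\bbA\otimes\phi=\phi$. These are the presheaves on $\bbA$ of type $1_X$. They are closed under entrywise suprema and under composition on the right with arrows of $\Q$, so $F\bbA$ is a $\Q$-module.

\begin{proposition}\label{realise}
The module $F\bbA$ has a cover $(y_a)$ whose Gram category is $\bbA$.
\end{proposition}
\begin{proof}
Define module morphisms
$$y_a\colon R_{ta}\to F\bbA\colon g\mapsto\bbA(-,a)\,g\qquad\mbox{and}\qquad v_a\colon F\bbA\to R_{ta}\colon\phi\mapsto\phi(a).$$
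The first is well defined because $\bbA\otimes\bbA=\bbA$. The second is well defined because $\phi(a)=\bigvee_{a'}\bbA(a,a')\phi(a')$ and each $\bbA(a,a')$ is fixed by $ta$ on the left. Now
$$v_ay_{a'}=\bbA(a,a')\qquad\mbox{and}\qquad\bigvee_a y_av_a(\phi)=\bbA\otimes\phi=\phi.$$
In particular $1\leq v_ay_a$ and $y_av_a\leq1$, so $y_a$ is a map with $y_a^*=v_a$. The two equations are then the two claims.
\end{proof}

For a locally principally generated module $N$, let $GN$ be the Gram category of its full family. Thus an object of type $e$ is a map $q\colon R_e\to N$, and $GN(q,q')=q^*q'$.

\begin{proposition}\label{cauchy}
The $\Qsi$-category $GN$ is Cauchy complete.
\end{proposition}
\begin{proof}
Let $\Phi\colon\bbA\dist GN$ be a left adjoint. By Propositions \ref{realise} and \ref{matrix}, $\Phi=\mat(\alpha)$ for a map $\alpha\colon F\bbA\to N$. Each $fa:=\alpha y_a$ is a composite of maps, hence an object of $GN$ of type $ta$. Moreover
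$$\bbA(a,a')=y_a^*y_{a'}\leq y_a^*\alpha^*\alpha y_{a'}=GN(fa,fa')\qquad\mbox{and}\qquad\Phi(q,a)=q^*\alpha y_a=GN(q,fa).$$
So $f$ is a functor and $\Phi=GN(-,f-)$.
\end{proof}

For a functor $f\colon\bbA\to\bbB$, put $Ff=\bbB(-,f-)\otimes-\colon F\bbA\to F\bbB$. This makes $F$ the presheaf construction of [Stubbe, 2007b; Heymans and Stubbe, 2009a], that is, the presheaf category regarded as a $\Qsi$-module and restricted to $\Q$. We can now prove the theorem.

\begin{theorem}[Heymans and Stubbe, 2009a]\label{main}
For every small quantaloid $\Q$, the presheaf construction is a biequivalence
$$F\colon\Ord(\Q)\to\Map(\Modl(\Q)).$$
\end{theorem}
\begin{proof}
Each $F\bbA$ is locally principally generated, by Proposition \ref{realise} and Lemma \ref{covers}. With respect to the covers $(y_a)$ of $F\bbA$ and $(y_b)$ of $F\bbB$, a distributor $\Phi\colon\bbA\dist\bbB$ gives $\lin(\Phi)(\phi)=\bbB\otimes\Phi\otimes\phi=\Phi\otimes\phi$. So $F$ acts on hom-sets as the composite
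$$\Cat(\Qsi)(\bbA,\bbB)\xrightarrow{\ f\mapsto\bbB(-,f-)\ }\Map(\Dist(\Qsi))(\bbA,\bbB)\xrightarrow{\ \lin\ }\Map(\Mod(\Q))(F\bbA,F\bbB),$$
and it is a 2-functor by Lemma \ref{graph} and Proposition \ref{matrix}. The first arrow preserves and reflects order, and it is surjective when $\bbB$ is Cauchy complete. The second is an order isomorphism. Hence $F$ is locally an equivalence on $\Ord(\Q)$.

Finally, let $M$ be locally principally generated. Then $GM$ is an object of $\Ord(\Q)$ by Proposition \ref{cauchy}. The modules $FGM$ and $M$ both have a cover with Gram category $GM$. By Proposition \ref{matrix}, the identity distributor on $GM$ is therefore the matrix of an isomorphism $\varepsilon_M\colon FGM\to M$.
\end{proof}

\begin{remark}
The inverse biequivalence is explicit. A map $\alpha\colon M\to N$ gives the functor $G\alpha\colon GM\to GN\colon p\mapsto\alpha p$. With respect to the full families we have $GN(-,G\alpha-)=\mat(\alpha)$. Hence $\varepsilon_N\,FG\alpha$ and $\alpha\,\varepsilon_M$ have the same matrix, so that $\varepsilon$ is a natural isomorphism $FG\cong1$.
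\end{remark}

\begin{remark}
The proof also shows that $\Phi\mapsto\Phi\otimes-$ is an equivalence of quantaloids $\Dist(\Qsi)\simeq\Modl(\Q)$. Furthermore, it applies word for word if we allow only the idempotents in a fixed set $\mathcal E$, replacing $\Qsi$ by its full subquantaloid on $\mathcal E$. For the set of identities this gives $\Catcc(\Q)\simeq\Map(\Mod_{\mathsf{pg}}(\Q))$, the corresponding result for {\em principally generated} modules [Heymans and Stubbe, 2009a, Corollary 4.7].
\end{remark}

\section{Skew local homeomorphisms}\label{E}

This section is not needed for Theorem \ref{main}. We add it to make the localic application self-contained. The definitions are those of [Heymans and Stubbe, 2009a, Section 7], and the argument is a condensed form of theirs.

Regard a locale $X$ as a one-object quantaloid with composition $\wedge$. A locale morphism $f\colon Y\to X$, with inverse image $f^*$, makes $Y$ into an $X$-module $Y_f$ with action $y\cdot x=y\wedge f^*(x)$. Every $u\in X$ is idempotent, and $R_u$ is the module obtained in this way from the open sublocale $\down u\to X$.

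Let $g\colon Z\to X$ be a second locale over $X$. A morphism $h\colon f\to g$ in $\Loc/X$ gives a module morphism $h^*\colon Z_g\to Y_f$. It is {\em skew open} if $h^*$ has a left adjoint $h_!$ with $h_!(y\wedge f^*(x))=h_!(y)\wedge g^*(x)$, that is, a left adjoint in $\Mod(X)$. Skew open morphisms are ordered by their direct images, or equivalently by their left adjoints $h_!$. A {\em skew open section} of $f$ is a skew open morphism $s$ from some $\down u\to X$ to $f$, and $f$ is a {\em skew local homeomorphism} if $\bigvee_s s_!s^*=1_Y$, with $s$ ranging over these sections. We write $(\Loc/X)^{\mathsf o}_{\mathsf{slh}}$ for the locally ordered category of skew local homeomorphisms and skew open morphisms.

\begin{theorem}[Heymans and Stubbe, 2009a]
The assignments $f\mapsto Y_f$ and $h\mapsto h_!$ define an isomorphism $(\Loc/X)^{\mathsf o}_{\mathsf{slh}}\cong\Map(\Modl(X))$. Both sides are therefore biequivalent to $\Ord(X)$.
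\end{theorem}
\begin{proof}
If $\alpha\colon Y_f\to Z_g$ is a map, then $\alpha^*$ preserves suprema, infima and the action. So it is a frame homomorphism with $\alpha^*(g^*(x))=\alpha^*(\top\cdot x)=\top\cdot x=f^*(x)$, and $\alpha=h_!$ for a unique skew open $h\colon f\to g$. In particular, the skew open sections of $f$ give exactly the full family of $Y_f$. By Lemma \ref{covers}, $f$ is a skew local homeomorphism if and only if $Y_f$ is locally principally generated. The module $Y_f$ determines $f$, since $f^*(x)=\top\cdot x$.

It remains to show that a module $M$ with a cover $(p_a)$ is of the form $Y_f$. The functions $p_a^*\colon M\to\down ta$ are jointly injective by \eqref{cover}, and they preserve suprema, infima and the action. The identities
$$m\wedge\bigvee_i n_i=\bigvee_i(m\wedge n_i)\qquad\mbox{and}\qquad m\cdot x=m\wedge(\top\cdot x)$$
hold in each $\down ta$, so they hold in $M$. By the first, $M$ is a locale. The function $f^*(x):=\top\cdot x$ preserves suprema and the top element, and by the second identity $f^*(x\wedge x')=(\top\cdot x)\cdot x'=f^*(x)\wedge f^*(x')$. It thus defines a locale morphism $f\colon M\to X$, and the second identity says that $M=M_f$. The last assertion is Theorem \ref{main}.
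\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\small
\item {[A. Carboni, S. Kasangian and R. F. C. Walters, 1987]} An axiomatics for bicategories of modules, {\em J. Pure Appl. Algebra} {\bf 45}, 127--141.
\item {[R. Garner and M. Shulman, 2016]} Enriched categories as a free cocompletion, {\em Adv. Math.} {\bf 289}, 1--94; arXiv:1301.3191.
\item {[H. Heymans, 2010]} {\em Sheaves on quantales as generalized metric spaces}, doctoral thesis, Universiteit Antwerpen.
\item {[H. Heymans and I. Stubbe, 2009a]} On principally generated quantaloid-modules in general, and skew local homeomorphisms in particular, {\em Ann. Pure Appl. Logic} {\bf 161}, 43--65; arXiv:0802.0097.
\item {[H. Heymans and I. Stubbe, 2009b]} Modules on involutive quantales: canonical Hilbert structure, applications to sheaf theory, {\em Order} {\bf 26}, 177--196; arXiv:0809.4336.
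\item {[G. M. Kelly, 1982]} {\em Basic concepts of enriched category theory}, Cambridge University Press.
\item {[P. Resende, 2012]} Groupoid sheaves as quantale sheaves, {\em J. Pure Appl. Algebra} {\bf 216}, 41--70; arXiv:0807.4848.
\item {[P. Resende and E. Rodrigues, 2010]} Sheaves as modules, {\em Appl. Categ. Structures} {\bf 18}, 199--217; arXiv:0711.4401.
\item {[D. Reutter and M. Zetto, 2026]} Cauchy completeness and dualizability in higher category theory, arXiv:2612.51052.
\item {[R. Street, 1981]} Cauchy characterization of enriched categories, {\em Rend. Sem. Mat. Fis. Milano} {\bf 51}, 217--233.
\item {[I. Stubbe, 2005a]} Categorical structures enriched in a quantaloid: categories, distributors and functors, {\em Theory Appl. Categ.} {\bf 14}, 1--45.
\item {[I. Stubbe, 2005b]} Categorical structures enriched in a quantaloid: orders and ideals over a base quantaloid, {\em Appl. Categ. Structures} {\bf 13}, 235--255.
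\item {[I. Stubbe, 2006]} Categorical structures enriched in a quantaloid: tensored and cotensored categories, {\em Theory Appl. Categ.} {\bf 16}, 283--306.
\item {[I. Stubbe, 2007a]} Towards ``dynamic domains'': totally continuous cocomplete $\Q$-categories, {\em Theoret. Comput. Sci.} {\bf 373}, 142--160.
\item {[I. Stubbe, 2007b]} $\Q$-modules are $\Q$-suplattices, {\em Theory Appl. Categ.} {\bf 19}, 50--60.
\end{list}

\end{document}
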